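# Craig, Lyndon and uniform interpolation in all extensions of S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which extensions of S4, normal or not, have the Craig, Lyndon, uniform, and uniform Lyndon interpolation properties. The numbers of consistent logics are 36, 29, 24 and 17, respectively. There are three main steps. Craig interpolation forces an extension of S4 to be normal. In infinite height, Craig interpolation implies Lyndon interpolation. Such a logic has uniform interpolation, equivalently uniform Lyndon interpolation, exactly when its non-final clusters are trivial. We also determine which varieties of interior algebras have a model completion.

## 1. Introduction

An *extension of S4* is a set of formulas that contains S4 and is closed under modus ponens and substitution. It is *normal* if it is also closed under the rule φ/□φ.

We take formulas in negation normal form. They are built from literals, ⊤ and ⊥ by ∧, ∨, □ and ◇, and other connectives are abbreviations. Let var φ and lit φ be the sets of variables and literals occurring in φ. A subformula is *modal* if it begins with □ or ◇, and |φ| is the number of modal subformulas of φ.

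- L has *Craig interpolation* (CIP) if, whenever φ→ψ ∈ L, there is θ with φ→θ, θ→ψ ∈ L and var θ ⊆ var φ ∩ var ψ.
- L has *uniform interpolation* (UIP) if for every φ and τ ⊆ var φ there is θ with var θ ⊆ τ and φ→θ ∈ L, such that θ→ψ ∈ L whenever φ→ψ ∈ L and var φ ∩ var ψ ⊆ τ.
- Replacing var by lit gives *Lyndon interpolation* (LIP) and *uniform Lyndon interpolation* (ULIP).

ULIP implies LIP and UIP, and each of these implies CIP.

For an intermediate logic Λ, let 𝓕(Λ,m,n) be the class of finite rooted preorders whose poset of clusters validates Λ, whose final clusters have at most m points, and whose other clusters have at most n points. Let Γ(Λ,m,n) be the modal logic of this class. The choice Λ = Int imposes no condition on the poset, and Λ = KC requires a unique final cluster. The logics Cl, LS, LV and LP₂ correspond to a single point and to a root below at most one, at most two, and arbitrarily many final points. Unless stated otherwise, m and n range over {1,2,ω}.

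### Previous results

Maksimova [3, 8] proved that every consistent normal extension of S4 with CIP belongs to one of two families:

- the 18 logics of *finite height*: Γ(Cl,m,0), and Γ(Λ,m,1) and Γ(Λ,1,n) for Λ ∈ {LS, LV, LP₂};
- the 18 logics of *infinite height*: Γ(Λ,m,n) for Λ ∈ {Int, KC}.

All logics in the first family have CIP and are locally tabular. Six cases in the second family remained open until 2026, when Santschi and Vooijs [11] proved CIP for them.

Kurahashi [7], completing work of Maksimova, Fitting and Shimura, proved that exactly 11 logics of the first family have LIP. They are Triv = Γ(Cl,1,0), S5 = Γ(Cl,ω,0), and the nine logics Γ(Λ,m,1).

In the second family, LIP was known for S4, S4.1, Grz, S4.2, S4.1.2 and Grz.2, by work of Maksimova, Fitting and Kuznets (see [7]). Visser [13] proved UIP for Grz, and Kurahashi [6, 7] proved ULIP for Grz and Grz.2. Ghilardi and Zawadowski [4] proved that S4 lacks UIP.

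Non-normal extensions of S4 exist [10], although there are none above S4.3 [12]. I know of no earlier classification of interpolation among them. As I recall, an open problem in [2, Chapter 14] asks for a continuum of extensions of S4 with CIP. Theorem A shows that no such family exists.

### New results

**Theorem A.** *Every extension of S4 with CIP is normal.*

The analogue for GL is false, since Solovay's non-normal logic S has CIP [1].

**Theorem B.** *Let L = Γ(Λ,m,n), where Λ ∈ {Int, KC} and m,n ∈ {1,2,ω}.*

1. *L has LIP, with interpolants of modal depth at most 3(|φ|+|ψ|+1).*
2. *If n = 1, then L has ULIP, with interpolants of modal depth at most 4(|φ|+1).*
3. *If n ≠ 1, then L lacks UIP.*

Part 1 settles the twelve remaining cases of LIP. It strengthens the theorem of [11], which the proof does not use. Part 3 is an adaptation of the counterexample in [4].

**Theorem C.** *The consistent extensions of S4, normal or not, that have any of the four properties are exactly the following.*

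| Logics | Number | CIP | LIP | UIP | ULIP |
|---|---|---|---|---|---|
| Triv, S5, and Γ(Λ,m,1) for Λ ∈ {LS, LV, LP₂} | 11 | yes | yes | yes | yes |
| Γ(Cl,2,0), and Γ(Λ,1,n) for Λ ∈ {LS, LV, LP₂}, n ≠ 1 | 7 | yes | no | yes | no |
| Γ(Λ,m,1) for Λ ∈ {Int, KC} | 6 | yes | yes | yes | yes |
| Γ(Λ,m,n) for Λ ∈ {Int, KC}, n ≠ 1 | 12 | yes | yes | no | no |
| **Total** | | **36** | **29** | **24** | **17** |

*Proof from Theorems A and B.* By Theorem A and Maksimova's theorem, no other logic has CIP. Theorem B gives the last two rows. The first two rows follow from the results quoted above. Indeed, a locally tabular logic with CIP (or LIP) has UIP (or ULIP): take the conjunction of the finitely many inequivalent consequences of φ over τ. ∎

**Theorem D.** *Exactly 36 nontrivial varieties of interior algebras have a model completion. They are the 30 locally finite varieties with amalgamation and the varieties of the six logics Γ(Λ,m,1) with Λ ∈ {Int, KC}.*

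Sections 2–5 prove Theorems B and D. They use bounded bisimulations with an induction on rank, an idea from [13], in the polarity-sensitive form of [6]. Section 6 proves Theorem A. It combines Maksimova's idea of amalgamating small frames into larger ones with a dissection argument in the spirit of McKinsey and Tarski [9].

## 2. Bridges between finite models

In Sections 2–4, fix L = Γ(Λ,m,n) as in Theorem B, a finite set τ of literals, and models M and N on frames in 𝓕(Λ,m,n).

We write ≤ for accessibility, ↑x for {y : x ≤ y}, and C(x) for the cluster of x. We write x < y if x ≤ y and y ∉ C(x). A point is *final* if its cluster is final. A map g is a *p-morphism* if g(↑z) = ↑g(z) for all z.

### Bounded bisimulations

Up to equivalence, there are finitely many formulas of depth at most k with literals in τ. For x ∈ M, let χₖ(x) be the conjunction of those true at x. For y ∈ N, write x ⇒ₖ y if χₖ(x) is true at y. We repeatedly use the following back-and-forth property.

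> **(BF)** If x ⇒ₖ₊₁ y, then every x′ ≥ x has a partner y′ ≥ y with x′ ⇒ₖ y′, and every y′ ≥ y has such a partner x′ ≥ x.

To prove it, transfer the formulas ◇χₖ(x′) and □⋁{χₖ(x′) : x′ ≥ x} from x to y.

### Ranks and faithful maps

Fix a formula φ. The *φ-rank* ρ(x) is the number of subformulas ◇χ of φ true at x plus the number of subformulas □χ of φ false at x. Thus ρ(x) ≤ |φ|. If x ≤ x′, then ρ(x′) ≤ ρ(x), and equality implies that x and x′ agree on all modal subformulas of φ.

A *peak* is a point x such that every x′ > x has smaller rank. Every point of a finite model sees a peak of its own rank. A *demand* of x is a formula χ such that ◇χ is a subformula of φ true at x.

A map f from a preorder K into a model is *φ-faithful* if, for all z ∈ K:

- **(F1)** every subformula □χ of φ true at f(z) is true throughout f(↑z);
- **(F2)** every demand of f(z) is true somewhere in f(↑z).

A p-morphism is φ-faithful for every φ.

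Suppose that f is φ-faithful and that a valuation on K makes true at each z the literals of φ that are true at f(z). Then, by induction, every subformula of φ true at f(z) is true at z. We call this the *truth lemma*.

### Bridges

A *bridge* for (x,y) ∈ M×N is a frame K ∈ 𝓕(Int,m,n) with maps f : K→M and g : K→N such that:

- some root z has the *label* (f(z),g(z)) = (x,y);
- f(z) ⇒₀ g(z) for all z;
- f and g map each final cluster of K onto final clusters of M and N.

**Lemma 2.1.** *Let lit φ ∩ lit ψ ⊆ τ, let x ⊨ φ, and let y ⊨ ¬ψ. If (x,y) has a bridge in which f is φ-faithful and g is ¬ψ-faithful, then φ→ψ ∉ L.*

*Proof.* If Λ = KC, then M and N each have one final cluster. In that case, delete all final clusters of K but one, and place that one above all remaining points. For each remaining z, the sets f(↑z) and g(↑z) are unchanged, so the maps remain faithful. Hence we may assume K ∈ 𝓕(Λ,m,n).

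At z, make true the literals of φ true at f(z) and the literals of ¬ψ true at g(z). A conflict would give a literal in lit φ ∩ lit ψ that is true at f(z) and false at g(z). This is excluded by f(z) ⇒₀ g(z). By the truth lemma, φ∧¬ψ holds at a root of K. ∎

Let a be a pair, E a possibly empty set of pairs, and 𝒦 a finite family of bridges. Assume that all these pairs satisfy ⇒₀. Define the labelled frame

$$[a;E;\mathcal K]$$

to consist of a new root labelled a, strictly below a cluster with one point for each label in E, strictly below the disjoint union of 𝒦. Empty layers are omitted. This is a bridge for a in either of two situations:

- 𝒦 ≠ ∅ and |E| ≤ n;
- 𝒦 = ∅, |E| ≤ m, and the two projections of E are final clusters.

The values 1, 2 and ω enter through the following observation (compare [7, Lemma 4.5]).

**Lemma 2.2.** *Let k ∈ {1,2,ω}, and let C and D be finite sets of size at most k. Every Z ⊆ C×D has a subset of size at most k with the same two projections.*

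*Proof.* Take Z itself unless k = 2 and |Z| ≥ 3. In that case Z contains one of the two bijections from C to D. ∎

## 3. Lyndon interpolation

In this section, ranks and demands refer to φ in M and to ¬ψ in N. A bridge is *faithful* if f is φ-faithful and g is ¬ψ-faithful.

**Proposition 3.1.** *Let s = ρ(x)+ρ(y). If x ⇒₃ₛ₊₃ y, then (x,y) has a faithful bridge.*

*Proof.* We use induction on s. For 0 ≤ j ≤ 3, put

$$Z_j=\{(u,v): u\ge x,\ v\ge y,\ u\Rightarrow_{3s+3-j}v\}.$$

These sets increase with j, and (BF) leads from Zⱼ to Zⱼ₊₁. Call (u,v) ∈ Z₃ *low* if ρ(u)+ρ(v) < s, and *level* otherwise. By induction, every low pair has a faithful bridge. Let 𝒦 contain one for each low pair.

We look for a bridge [(x,y);E;𝒦] in which E consists of level pairs. The coordinates of a level pair agree with x and y on modal subformulas. The root labels in 𝒦 lie above (x,y). Hence (F1) holds for both maps. Condition (F2) holds as soon as every demand of x and of y is met in E or in 𝒦.

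Say that the left side is *settled* if some low pair (u,v) has ρ(u) = ρ(x). Then every demand of x is met in the bridge for that pair. Define the same notion for the right side. If both sides are settled, take E = ∅.

Otherwise, by symmetry, assume that the left side is not settled. Choose a peak x₁ ≥ x of rank ρ(x), and let C = C(x₁). Every pair in Z₃ with first coordinate in C is level.

*Case 1: the right side is settled and C is not final.* Let E contain one pair (u,v) ∈ Z₁ for each u ∈ C. Then |E| ≤ n and 𝒦 ≠ ∅. Each demand of x is true at some u ≥ x₁. If u ∈ C, the demand is met in E. Otherwise u and a Z₁-partner form a low pair, so it is met in 𝒦.

*Case 2: the right side is not settled, or C is final.* Choose (x₁,y₁) ∈ Z₁. This pair is level, so there is a peak v ≥ y₁ of rank ρ(y). Choose u ≥ x₁ with (u,v) ∈ Z₂.

We have u ∈ C. This is clear if C is final. If the right side is not settled, then (u,v) is level, and u ∈ C because x₁ is a peak.

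Put D = C(v). If C were final and D were not, a point v′ > v and its Z₃-partner above u would settle the left side. Likewise, if D were final and C were not, the right side would be settled, contrary to the case hypothesis. So C and D are both final or both non-final.

By Lemma 2.2, choose E ⊆ Z₃ ∩ (C×D) with the same projections as Z₃ ∩ (C×D). We can arrange |E| ≤ m in the final case and |E| ≤ n otherwise.

Every point above u has a Z₃-partner above v, and conversely. Since u and v are peaks, each such pair is low or lies in C×D. Therefore all demands of x and y are met in E or in 𝒦.

If C and D are non-final, then 𝒦 ≠ ∅, and [(x,y);E;𝒦] is a faithful bridge. If they are final, then E projects onto C and D and meets all demands by itself, so we use [(x,y);E;∅]. ∎

**Proof of Theorem B(1).** Let θₖ be the disjunction of the formulas χₖ(x), where x ranges over all points satisfying φ in models on frames in 𝓕(Λ,m,n). Up to equivalence this is a finite disjunction. It has depth at most k, its literals lie in τ, and φ→θₖ ∈ L.

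Suppose φ→ψ ∈ L. Take τ = lit φ ∩ lit ψ and k = 3(|φ|+|ψ|+1). If θₖ→ψ ∉ L, there are models M and N with points x ⊨ φ and y ⊨ ¬ψ such that x ⇒ₖ y. Proposition 3.1 and Lemma 2.1 then give φ→ψ ∉ L, a contradiction. ∎

## 4. Uniform Lyndon interpolation

Now let n = 1, so that every cluster with more than one point is final. Call a bridge *strong* if f is φ-faithful and g is a p-morphism.

**Proposition 4.1.** *Let s be the φ-rank of x. If x ⇒₄ₛ₊₄ y, then (x,y) has a strong bridge.*

*Proof.* We use induction on s. For 0 ≤ j ≤ 4, put

$$Z_j=\{(u,v): u\ge x,\ v\ge y,\ u\Rightarrow_{4s+4-j}v\}.$$

Call (u,v) ∈ Z₄ *low* if ρ(u) < s. By induction, low pairs have strong bridges.

We show, by a second induction on |↑v|, that every (u,v) ∈ Z₁ has a strong bridge. This includes (x,y). We may assume ρ(u) = s.

Every w > v has a Z₁-partner, by (BF) applied to the original pair (x,y). The second induction hypothesis therefore gives a strong bridge K(w) for a pair in Z₁ with second coordinate w.

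In the constructions below, all new points have first coordinates of rank s above x. The roots of all attached bridges have first coordinates above x. So (F1) is automatic.

We first build a strong bridge B for some pair (u°,v°) with u° ≥ u, v° ≥ v and ρ(u°) = s. Choose a peak u₁ ≥ u of rank s, and v₁ ≥ v with (u₁,v₁) ∈ Z₂.

*Suppose that u₁ is final.* Choose a final v₂ ≥ v₁, and u₂ ≥ u₁ with (u₂,v₂) ∈ Z₃. By (BF), the relation Z₄ ∩ (C(u₂)×C(v₂)) projects onto both clusters. Lemma 2.2 gives a subset of size at most m with the same property. Let B be the single cluster with these labels.

*Suppose that u₁ is not final.* Then C(u₁) = {u₁}. Let 𝒦 consist of the bridges K(w) for w > v₁, together with a strong bridge for each low pair (u′,v′) with v′ ≥ v₁. Put B = [(u₁,v₁);∅;𝒦].

Every u′ > u₁ belongs to a low pair (u′,v′) ∈ Z₃ with v′ ≥ v₁. Thus 𝒦 ≠ ∅ and (F2) holds.

All values of g on B lie in ↑v₁. They include v₁ and all w > v₁. If ↑v₁ contains any other point w, then C(v₁) has more than one point and is final. Take a low pair (u′,v′) ∈ Z₃ as above. Then w ≥ v′, so w has a Z₄-partner above u′. That pair is low, so w is a value of g. Hence B is strong.

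With B constructed, consider

$$[(u,v);\ \varnothing;\ \{B\}\cup\{K(w):w>v\}].$$

The demands of u are those of u°, so they are met in B. The values of g lie in ↑v and include v and all w > v. If C(v) has another point, then C(v) is final and contains v°, so g maps B onto C(v). This is therefore a strong bridge for (u,v). ∎

**Proof of Theorem B(2).** Given φ and τ ⊆ lit φ, take θₖ as in Section 3 with k = 4(|φ|+1). Suppose lit φ ∩ lit ψ ⊆ τ and θₖ→ψ ∉ L. Then there are x ⊨ φ and y ⊨ ¬ψ with x ⇒ₖ y. By Proposition 4.1, (x,y) has a strong bridge. Its map g is ¬ψ-faithful, so Lemma 2.1 gives φ→ψ ∉ L. ∎

## 5. Failure of uniform interpolation, and model completions

**Proof of Theorem B(3).** For variables e, p and q, put

$$\alpha=(e\to q)\wedge\bigl(q\to\Diamond(q\wedge p)\wedge\Diamond(q\wedge\neg p)\bigr),$$

$$\beta_0=\top,\qquad \beta_{j+1}=\Diamond\bigl(p\wedge\Diamond(\neg p\wedge\beta_j)\bigr).$$

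By induction, S4 proves q∧□α→βⱼ for every j. Hence it proves e∧□α→βⱼ.

Fix d. Let N be the chain $o<c_{2d+1}<\dots<c_0$. Let M be obtained by inserting a cluster {a₀,a₁} immediately above the root o. Since n ≥ 2, both frames lie in 𝓕(Λ,m,n). Make e true only at o. Make p true exactly at a₀ and at the cᵢ with i even.

We claim that, for j ≤ d and h ∈ {0,1}, the point aₕ agrees on all formulas in e,p of depth at most j with each cᵢ such that i ≥ 2j and i ≡ h (mod 2). This is clear for j = 0. In the step to j+1, each point concerned sees c₀,…,c₂ⱼ₊₁, and every other point it sees agrees with c₂ⱼ or c₂ⱼ₊₁ up to depth j. This proves the claim.

The points cᵢ have the same theories in M and N. By the claim and induction on depth, the two roots agree up to depth d. Consequently the same formulas in e,p of depth at most d are also true everywhere in M and everywhere in N.

Interpreting q as {o,a₀,a₁} makes α true everywhere in M. But βⱼ is false at the root of N for large j, since it requires j strict steps.

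Suppose θ were a uniform interpolant of e∧□α over {e,p}, of depth d. Then θ would be true at the root of M, and hence at the root of N. It would also imply every βⱼ in L, a contradiction. ∎

**Proof of Theorem D.** We use a standard criterion. A variety has a model completion if and only if, for every existential formula ε(x̄), there is a quantifier-free ξ(x̄) such that, for all A in the variety and all ā in A,

> A ⊨ ξ(ā) if and only if ε(ā) holds in some extension of A in the variety.

Indeed, a model completion of a universal theory eliminates quantifiers. Conversely, the axioms ξ→ε define the existentially closed algebras and give quantifier elimination.

A model completion implies amalgamation. By Maksimova's results [3, Chapter 8], the nontrivial varieties with amalgamation are 30 locally finite ones together with, at most, the varieties of the 18 logics in Theorem B.

The 30 locally finite varieties satisfy the criterion. By amalgamation, solvability of ε(ā) over A depends only on the subalgebra generated by ā, with these generators marked. There are finitely many possibilities, each described by a quantifier-free formula.

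If n ≠ 1, the criterion fails for ∃q (α = 1). For large d, a given ξ(e,p) has the same truth value in the powerset algebras of M and N. The equation is solvable in the first algebra. It is solvable in no extension of the second, because it implies e ≤ βⱼ for all j.

If n = 1, then L has UIP. It suffices to treat ε = ∃ȳ (t = 1 ∧ ⋀ᵢ sᵢ ≠ 0). Let θ and θᵢ be uniform interpolants over x̄ of □t and □t∧sᵢ. Take ξ to be θ = 1 ∧ ⋀ᵢ θᵢ ≠ 0. Solvability clearly implies ξ.

Conversely, suppose A ⊨ ξ(ā). Let x̄ name ā, and let z̄ name all elements of A. Present an L-algebra B on x̄, z̄, ȳ by t = 1 and all equations δ(x̄,z̄) = 1 true in A.

If a generator z equals 1 in B, then □t→(□δ→z) ∈ L for some such δ. So θ→(□δ→z) ∈ L, and z names 1 in A. Thus A embeds in B. If sᵢ = 0 in B, then □t∧sᵢ→¬□δ ∈ L for some δ. So θᵢ→¬□δ ∈ L and θᵢ(ā) = 0, a contradiction. Hence B ⊨ ε(ā). ∎

## 6. Interpolation implies normality

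Let L be a consistent extension of S4 with CIP. We construct a highly symmetric general frame whose root determines L. We then show that every formula satisfiable somewhere in this frame is satisfiable at its root.

### 6.1 A homogeneous frame

An *L-matrix* is a pair (A,r), where A is an interior algebra and r is an ultrafilter of A, such that:

- every value of every formula of L lies in r;
- □a ∈ r implies a = 1.

Every maximal L-consistent set Δ yields an L-matrix. Identify α and β when □(α↔β) ∈ Δ, and let r consist of the classes of members of Δ. The S4 axioms make this identification a congruence. In any L-matrix, a = b holds exactly when □(a↔b) ∈ r. So every quantifier-free statement about a tuple ā can be put in the form χ(ā) ∈ r.

The L-matrices form a nonempty universal class. Fix a countable *existentially closed* member (A,r). Thus an existential statement with parameters in A holds in (A,r) whenever it holds in an L-matrix extending (A,r).

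**Lemma 6.1.** *Let (B,r′) be an L-matrix. Let ā in A and b̄ in B satisfy χ(ā) ∈ r ⇔ χ(b̄) ∈ r′ for all formulas χ. Then every existential statement true of b̄ is true of ā.*

*Proof.* Suppose ψ(b̄,c̄) ∈ r′. Take disjoint lists of variables p̄, s̄ and q̄, with p̄ naming ā and s̄ naming all elements of A. Let Δ be the set of formulas in p̄, s̄ whose values lie in r.

If Δ ∪ {ψ(p̄,q̄)} were L-inconsistent, then δ→¬ψ ∈ L for some δ ∈ Δ. An interpolant θ(p̄) would satisfy θ(ā) ∈ r and θ(b̄) ∉ r′, contrary to the hypothesis.

So this set extends to a maximal L-consistent set. The resulting matrix extends (A,r) and contains a witness for ψ(ā,q̄). By existential closure, A contains one too. ∎

Represent A as an algebra of subsets of its ultrafilter frame W. The point r is a root of W. All formulas of L are true at r under all valuations in A. Variable-free formulas have the same truth values in all L-matrices, so Lemma 6.1 for empty tuples gives:

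> **(R)** Every L-consistent formula is true at r under some valuation in A.

From now on, *all subsets of W under discussion belong to A*. We use topological language, with ◇X as the closure of X. Open sets are upward closed and closed sets are downward closed. Every nonempty closed set contains r. We often use the inclusion O ∩ ◇X ⊆ ◇(O∩X), valid for open O.

For a finite rooted poset P, a *P-partition* is a partition of W into nonempty sets Xₜ, for t ∈ P, such that

$$\Diamond X_t=\bigcup_{s\le t}X_s .$$

These sets are the fibres of a p-morphism onto P that sends r to the root. Hence the truth at r of a formula in the sets Xₜ depends only on P. Lemma 6.1 gives the following homogeneity property.

> **(H)** Any two P-partitions satisfy the same existential formulas in the interior algebra A.

We need three small cases.

*Two-element chains.* Call a set *thin* if it is nonempty, closed and nowhere dense. The partitions for the two-element chain are the pairs (D, W∖D) with D thin. So all thin sets have the same existential properties.

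*Three-element chains.* For thin sets, write E ≺ D if E ⊆ D and E ⊆ ◇(D∖E). The partitions for the three-element chain are the triples (E, D∖E, W∖D) with E ≺ D. Call W *deep* if such a pair exists. In that case, by (H), every thin R satisfies E ≺ R ≺ D for some thin E and D.

*Forks.* A *fork* is a partition (R;U,V) for the poset consisting of a root below two final points. Thus U and V are open, ◇U = R∪U, and ◇V = R∪V. If O is nonempty, open and not dense, then V = W∖◇O and U = W∖◇V determine a fork in which O is a dense subset of U.

### 6.2 Producing all finite trees

The next lemma applies to any rooted general S4-frame satisfying (H).

**Lemma 6.2.** *If W is deep and has two disjoint nonempty open sets, then W has a P-partition for every finite tree P.*

*Proof.* The second hypothesis gives a fork (R;U,V). Call a finite nonempty poset Q *good* if U has a partition into sets Yₜ, for t ∈ Q, with

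$$\Diamond Y_t=R\cup\bigcup_{s\le t}Y_s .$$

By (H), this does not depend on the chosen fork. The one-point poset is good.

*Step 1: the two-element chain is good.* It suffices to find a thin C with R ⊆ ◇(C∩U). Then S = C∩U and U∖S form the required partition.

Choose D with R ≺ D. Then R ⊆ ◇(D∩U) ∪ ◇(D∩V). Put

$$O=R\setminus\Diamond(D\cap U),\qquad R_2=\Diamond O,\qquad R_1=\Diamond(R\setminus R_2).$$

We have R = R₁∪R₂, R₁ ⊆ ◇(D∩U), and R₂ ⊆ ◇(D∩V). If R₂ = ∅, take C = D. If R₁ = ∅, then R ⊆ ◇(D∩V), and we obtain C by applying (H) to (R;V,U) and (R;U,V).

Suppose both are nonempty. Since O ⊆ R∖R₁ ⊆ R₂, we have ◇(R∖R₁) = R₂. Also r ∈ R₁∩R₂. Therefore

$$(R_1\cap R_2;\ \ R\setminus R_2,\ R\setminus R_1;\ \ U,\ V)$$

is a partition for the poset with three layers of sizes 1, 2, 2, each layer entirely below the next.

Interchanging U and V while keeping the other three parts gives another partition for this poset. By (H), there is a thin D′ with R₂ ⊆ ◇(D′∩U). Take C = D∪D′.

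Fix the resulting set S ⊆ U. The set R∪S = ◇S is thin, and R ≺ R∪S.

*Step 2: adding a root.* Let Q be good, and let 1+Q be Q with a new root. Take partitions (Yₜ) of U and (Y′ₜ) of V witnessing goodness. Then R and the sets Yₜ∪Y′ₜ form a (1+Q)-partition of W.

By (H) for thin sets, there is also a (1+Q)-partition (Xₜ) whose root part is R∪S. The closure of Xₜ∩U contains U∩◇Xₜ. It therefore contains S, and hence R. It is also contained in (R∪U)∩◇Xₜ. So the sets Xₜ∩U show that 1+Q is good.

*Step 3: disjoint unions.* By Step 1, choose S′ ⊆ V with the same properties as S ⊆ U. Then R ≺ R∪S∪S′. The associated three-element chain partition (X₀,X₁,X₂) has the following existential property, witnessed by U and V:

> there is a fork (X₀;V₁,V₂) such that X₀ ⊆ ◇(X₁∩Vᵢ) for i = 1,2.

By (H), the partition associated with R ≺ R∪S has this property too. Take its witnesses V₁ and V₂, and put Uᵢ = U∩Vᵢ.

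The sets U₁ and U₂ are open and partition U. Since Uᵢ ⊇ S∩Vᵢ, we have ◇Uᵢ = R∪Uᵢ. Thus (R;U₁,U₂∪V) and (R;U₂,U₁∪V) are forks. If Q₁ and Q₂ are good, we can partition Uᵢ according to Qᵢ. So their disjoint union is good.

Steps 2 and 3 show that every nonempty finite forest is good. The first paragraph of Step 2 now gives a partition for every finite tree with more than one point. The one-point case is trivial. ∎

### 6.3 Producing clusters

A set X is *k-resolvable* if it has k disjoint subsets, each dense in X. These subsets may be taken to partition X. The property passes from X to every Y with X ⊆ Y ⊆ ◇X, and to X∩O for open O.

**Lemma 6.3.** *Let (Xₜ) be a P-partition.*

1. *If some nonempty open set is k-resolvable, then so is Xₜ for every maximal t.*
2. *If some nonempty nowhere dense set is k-resolvable, then so is Xₜ for every non-maximal t.*

*Proof.* (1) Since Xₜ is open, it suffices to show that W is k-resolvable. This is immediate if the given open set is dense. Otherwise that set is dense in the part U of a fork (R;U,V). Then U is k-resolvable, and so is V by (H). Hence the dense set U∪V is k-resolvable, and so is W.

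(2) The closure of the given set is thin and k-resolvable. By (H), every thin set is k-resolvable. If t < t′, then ◇Xₜ is disjoint from $X_{t'}$ and contained in its closure, so ◇Xₜ is thin. Finally, Xₜ is the intersection of ◇Xₜ with the open set $W\setminus\bigcup_{s<t}\Diamond X_s$. ∎

### 6.4 Moving satisfaction to the root

**Proposition 6.4.** *If φ is true at some point x₀ under a valuation in A, then φ is true at r under some valuation in A.*

*Proof.* The *type* t(x) records the truth values at x of the variables and subformulas of φ. Put

$$T(x)=\{t(y):y\ge x\},\qquad S_T=\{x:T(x)=T\}.$$

The set $S_T$ is the intersection of the open set {x : T(x) ⊆ T} and the closed set {x : T(x) ⊇ T}. So it is nowhere dense if its interior is empty. All its points agree on the modal subformulas of φ.

**A finite model.** We use a form of selective filtration. By induction on |T(x)|, we construct a finite tree of clusters K(x), labelled by types and with a root labelled t(x). The labelling will satisfy (F1) and (F2), which depend only on types. Let T = T(x).

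(a) Suppose that $S_T$ has nonempty interior O. Let K(x) be one cluster labelled by all the types in T. Each of these types occurs densely in O. Hence (F1) and (F2) hold, and O is |T|-resolvable.

(b) Otherwise $S_T$ is nowhere dense, and x sees a point outside $S_T$. Call a type in T *critical* if every point of that type above x lies in $S_T$. Let k be the number of critical types, and put

$$S=\{y\in S_T:\text{every }z\ge y\text{ of critical type lies in }S_T\}.$$

This set belongs to A and contains x. Each critical type occurs densely in S. So S is a nonempty, nowhere dense, k-resolvable set.

For each maximal member of $\{T(y):y\ge x,\ y\notin S_T\}$, choose one corresponding point y. Let K(x) consist of a root labelled t(x), below a cluster labelled by the critical types (omitted if k = 0), below the disjoint union of the chosen frames K(y).

Critical types agree with t(x) on modal subformulas, and the chosen points lie above x. So (F1) holds. A demand of x is true in some type in T. If that type is not critical, it belongs to T(y) for a chosen y, and the demand is met in K(y). So (F2) holds.

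Let K = K(x₀). If any two nonempty open sets meet, then only one T can occur in case (a). In that situation all final clusters of K have the same labels, and we merge them into one. This preserves (F1) and (F2). By the truth lemma, φ is satisfiable at a root z₀ of K.

**A reduction.** Let P be the poset of clusters of K. It suffices to find a P-partition of W. Indeed, by the construction and Lemma 6.3, the part corresponding to a cluster C is |C|-resolvable. Split each part into dense pieces indexed by the points of its cluster, with r in the piece indexed by z₀. These pieces are the fibres of a p-morphism W→K. Pulling back the valuation makes φ true at r.

The following four cases are exhaustive.

**Case 1: W is not deep.** If (a) applies to x₀, then P is a point and we are done. Otherwise x₀ lies in a thin set D, and we argue directly.

Every nonempty closed set F contains D. For if not, D′ = ◇(D∖F) would be thin, and we would have F∩D′ ≺ D′. Thus, under any valuation in A, a formula ◇χ holds at a point of D exactly when χ holds somewhere in W. Also r ∈ D, and points outside D see no point of D.

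Inside D, interchange the truth values of the variables between the points of type t(x₀) and the points of type t(r). Both sets of points are nonempty. By induction on subformulas, these two sets exchange their types and every other point keeps its type. So φ becomes true at r.

**Case 2: W is deep and has two disjoint nonempty open sets.** Then P is a tree, and Lemma 6.2 applies.

**Case 3: W is deep and its closed sets are linearly ordered by inclusion.** Then the sets T(y) are also linearly ordered. Otherwise the extensions of two types would have incomparable closures. So only one y is chosen at each step (b), and P is a chain. Since W is deep, there are arbitrarily long sequences D₀ ≺ D₁ ≺ ⋯ of thin sets. Their successive differences give partitions for all finite chains.

**Case 4: W is deep, any two nonempty open sets meet, and there are incomparable closed sets F₁ and F₂.** Here P is a point, or a finite tree Q with a greatest element added. We need only consider the second possibility.

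The complement of X = F₁∪F₂ is the intersection of two nonempty open sets. It is therefore nonempty and open, and hence dense. So X is thin.

Regard X as a rooted general frame whose admissible sets are the members of A contained in X. Closure in X agrees with closure in W. Adding the part W∖X turns a partition of X for any finite rooted poset into a partition of W for that poset with a greatest element added. Existential formulas about the algebra of X translate into existential formulas about A with parameter X. Hence X inherits (H).

The frame X is deep, because there are thin sets with E ≺ D ≺ X. It has the disjoint nonempty relatively open subsets X∖F₁ and X∖F₂. By Lemma 6.2, X has a Q-partition. Adding W∖X gives a P-partition of W. ∎

**Proof of Theorem A.** The inconsistent logic is normal, so let L be consistent with CIP. Suppose □φ ∉ L. By (R), ◇¬φ is true at r under some valuation in A. So ¬φ is true somewhere in W. By Proposition 6.4, ¬φ is true at r under some valuation in A, and therefore φ ∉ L. Thus L is closed under necessitation. ∎
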